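\documentclass[times,sort&compress,3p,authoryear]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vc}{\mathrm{vec}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the limiting null distribution of a separability test for matrix elliptical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Virta and Matsuda that, for matrix elliptical data, their covariance separability statistic converges to a weighted sum of two independent chi-squared variables. A trace inequality replaces the consistency argument based on geodesic convexity, and a computation with one $2 \times 2$ block replaces the fourth moment matrix and the algebra of commutation matrices. The two weights appear as the second moments of the permanent and the determinant of this block. The data distribution need not be continuous.
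\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $p_1, p_2 \geq 2$ be fixed, let $p := p_1 p_2$, and let $\vc(\cdot)$ stack the columns of a matrix. A random $p_1 \times p_2$ matrix $X$ has a \textit{separable} covariance if $\mathrm{Cov}\{\vc(X)\}$ is the Kronecker product of two positive definite matrices, of orders $p_2$ and $p_1$. \cite{virta2026} introduced a test of this hypothesis and found its asymptotic null distribution in the matrix elliptical model
\begin{align}\label{eq:model}
    X = M + \Sigma_1^{1/2} Z \Sigma_2^{1/2}.
\end{align}
Here $M$ is a constant matrix, $\Sigma_1, \Sigma_2$ are positive definite, and $Z = (z_{ij})$ is \textit{matrix spherical}: $O_1 Z O_2^\top$ has the same distribution as $Z$ whenever $O_1, O_2$ are orthogonal. The only further assumption we need is $0 < \E \| Z \|_F^4 < \infty$, with $\| \cdot \|_F$ the Frobenius norm. The purpose of this work is to prove their result by elementary means.

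The test compares two covariance estimators. Given independent copies $X_1, \ldots, X_n$ of $X$, write $\tilde{X}_i := X_i - \bar{X}$ for their deviations from the sample mean. The first estimator is $S_n := (1/n) \sum_{i=1}^n \vc(\tilde{X}_i) \vc(\tilde{X}_i)^\top$. The second is $K_n := S_{2n} \otimes S_{1n}$, where $(S_{1n}, S_{2n})$ is any pair of positive definite matrices solving the matrix normal likelihood equations
\begin{align}\label{eq:mle}
    S_{1n} = \frac{1}{n p_2} \sum_{i=1}^n \tilde{X}_i S_{2n}^{-1} \tilde{X}_i^\top, \qquad
    S_{2n} = \frac{1}{n p_1} \sum_{i=1}^n \tilde{X}_i^\top S_{1n}^{-1} \tilde{X}_i.
\end{align}
Separability is rejected when $n \| V_n - I_p \|_F^2$ is large, where
\begin{align}\label{eq:vn}
    V_n := \frac{S_n^{-1/2} K_n S_n^{-1/2}}{| S_n^{-1/2} K_n S_n^{-1/2} |^{1/p}}.
\end{align}
\cite{virta2026} scale each of $S_n, S_{1n}, S_{2n}$ to unit determinant before multiplying. This gives the same matrix, since $|K_n|^{1/p} = |S_{1n}|^{1/p_1} |S_{2n}|^{1/p_2}$. Their main theorem can be stated as follows.

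\begin{theorem}[\citealp{virta2026}, Theorem 1]\label{theo:main}
    In the model \eqref{eq:model}, with probability tending to one, $S_n$ is positive definite and \eqref{eq:mle} has a solution. For any measurable choice of solution, as $n \rightarrow \infty$,
    \begin{align*}
        n \| V_n - I_p \|_F^2 \rightsquigarrow w_+ \chi^2_{d_+} + w_- \chi^2_{d_-},
    \end{align*}
    with independent summands, where
    \begin{align*}
        w_+ &:= \frac{\E(z_{11}^2 z_{22}^2) + \E(z_{11}^2 z_{12}^2)}{\{\E(z_{11}^2)\}^2}, &
        d_+ &:= \frac{1}{4} (p_1 + 2)(p_1 - 1)(p_2 + 2)(p_2 - 1), \\
        w_- &:= \frac{3 \E(z_{11}^2 z_{22}^2) - \E(z_{11}^2 z_{12}^2)}{\{\E(z_{11}^2)\}^2}, &
        d_- &:= \frac{1}{4} p_1 p_2 (p_1 - 1)(p_2 - 1).
    \end{align*}
\end{theorem}

The original statement assumes in addition that $Z$ has a continuous distribution. The value given to $V_n$ when \eqref{eq:vn} is undefined does not affect the limit. Nothing is lost by taking $p_1, p_2 \geq 2$, since otherwise \eqref{eq:mle} forces $K_n = S_n$, so that the statistic vanishes, as do $d_+$ and $d_-$.

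The only earlier proof of Theorem \ref{theo:main} known to us is the original one. It first establishes the consistency of $S_{1n}, S_{2n}$, using the geodesic convexity of the negative log-likelihood, a uniqueness theorem for its minimizer, and a convergence theorem for minimizers on Riemannian manifolds. It then expands each determinant-scaled estimator separately, computes the $p^2 \times p^2$ matrix of all fourth moments of $Z$, and diagonalizes the limiting quadratic form through a series of identities for Kronecker products and commutation matrices. We keep its general plan, a linearization followed by the central limit theorem. We also borrow from it the use of sign changes and of a rotation by $\pi/4$ to relate the moments of $Z$. The projection $\Pi$ and the split into symmetric and skew-symmetric parts used below occur there in vectorized form, as the matrices $B$ and $G_1, G_2$.

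Several other ingredients have precedents: \cite{srivastava2008} studied the existence and uniqueness of solutions of \eqref{eq:mle}; \cite{hoff2023} proved the equivariance of the solution and wrote \eqref{eq:mle} as linear constraints on a whitened covariance matrix; \citet[Lemma 1]{mccormack2023} read these constraints as orthogonality to the tangent space of the separable matrices, a view that we adopt; \cite{sung2025} showed that $K_n$ is a smooth function of $S_n$ and computed its differential; \cite{sunghoff2025} and \cite{masak2026} used equivariance to remove $\Sigma_1, \Sigma_2$ from the null distributions of high-dimensional separability tests. For vector data, finding the covariance of a random symmetric matrix from its orthogonal invariance is classical \citep{tyler1982}. The way we pass from one eigenvector to a whole eigenspace is the usual argument behind Schur's lemma. None of these results is assumed here.

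Relative to the original proof, the simplifications are the following. (i) A trace inequality applied to \eqref{eq:mle} shows that, if $S_n$ is within $\varepsilon$ of the identity, then $K_n$ is within $O(\varepsilon)$ of it, for every solution. This gives consistency and the rate together, with no convexity or uniqueness argument. (ii) The linearization of $V_n$ is read off from one orthogonality relation, with no separate expansions of the scaled estimators. (iii) The fourth moments enter through a single eigenvector computation in the top left $2 \times 2$ block of $Z$. Beyond linear algebra and calculus, we use only the central limit theorem, Slutsky's theorem and the continuous mapping theorem.

Section \ref{sec:estimation} contains the linearization and Section \ref{sec:moments} the moment computation. They are combined in Section \ref{sec:test}, and the proofs are in the appendix. Throughout, matrices carry the inner product $\langle A, B \rangle := \tr(A^\top B)$, the spectral norm is $\| \cdot \|_2$, and we use the identity $\vc(A X B^\top) = (B \otimes A) \vc(X)$ without comment.

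\section{Estimation theory}\label{sec:estimation}

\subsection{Existence and invariance}

The results of this section are deterministic and hold for arbitrary $p_1 \times p_2$ matrices $X_1, \ldots, X_n$. The first collects two known facts, which we prove for completeness.

\begin{lemma}\label{lem:basic}
    If $S_n$ is positive definite, then the following hold.
    \begin{itemize}
        \item[(i)] The equations \eqref{eq:mle} have a solution.
        \item[(ii)] Under $X_i \mapsto M + A_1 X_i A_2^\top$, with $A_1, A_2$ invertible, the solutions correspond one-to-one through $S_{jn} \mapsto A_j S_{jn} A_j^\top$, $j = 1, 2$, and $\| V_n - I_p \|_F$ is unchanged.
    \end{itemize}
\end{lemma}

\subsection{Linearization}

Part (ii) allows us to work near the identity matrix. To first order, a Kronecker product can move away from the identity only along the subspace
\begin{align*}
    \mathcal{T} := \{ B \otimes I_{p_1} + I_{p_2} \otimes A \mid A \in \mathbb{R}^{p_1 \times p_1}, \ B \in \mathbb{R}^{p_2 \times p_2} \}.
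\end{align*}
Let $\Pi$ be the orthogonal projection of $\mathbb{R}^{p \times p}$ onto $\mathcal{T}^\perp$. The next result says that $V_n$ measures the part of $S_n - I_p$ orthogonal to $\mathcal{T}$.

\begin{theorem}\label{theo:linear}
    There are constants $\varepsilon_0, C > 0$, depending only on $p_1, p_2$, such that if $\varepsilon := \| S_n - I_p \|_2 \leq \varepsilon_0$, then every solution of \eqref{eq:mle} satisfies
    \begin{align*}
        \| V_n - I_p + \Pi(S_n - I_p) \|_F \leq C \varepsilon^2.
    \end{align*}
\end{theorem}

\section{Fourth moments of spherical matrices}\label{sec:moments}

Since $S_n$ is symmetric, only part of $\mathcal{T}^\perp$ matters. Let $\mathcal{W}_+$ be the span of the products $B \otimes A$ in which $A \in \mathbb{R}^{p_1 \times p_1}$ and $B \in \mathbb{R}^{p_2 \times p_2}$ are both symmetric and traceless. Let $\mathcal{W}_-$ be the span of those in which both are skew-symmetric. These two spaces account for the degrees of freedom in Theorem \ref{theo:main}.

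\begin{lemma}\label{lem:spaces}
    The spaces $\mathcal{W}_+$ and $\mathcal{W}_-$ are orthogonal, consist of traceless matrices, and have dimensions $d_+$ and $d_-$. For symmetric $D$, the matrix $\Pi(D)$ is the orthogonal projection of $D$ onto $\mathcal{W}_+ \oplus \mathcal{W}_-$.
\end{lemma}

They account for the weights as well. Write $y := \vc(Z)$ and $\beta := \E(z_{11}^2)$.

\begin{theorem}\label{theo:moments}
    For $Z$ as in \eqref{eq:model}, we have $\E(y) = 0$, $\E(y y^\top) = \beta I_p$ with $\beta > 0$, and
    \begin{align*}
        \E \{ (y^\top T y) \, y y^\top \} = \beta^2 w_\pm T \quad \mbox{for all } T \in \mathcal{W}_\pm.
    \end{align*}
\end{theorem}

The proof also shows that $\beta^2 w_\pm = \E \{ (z_{11} z_{22} \pm z_{12} z_{21})^2 \}$. Thus $w_+$ and $w_-$ are the second moments of the permanent and the determinant of a $2 \times 2$ block of $Z / \sqrt{\beta}$.

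\section{Hypothesis test for covariance separability}\label{sec:test}

Let $d := d_+ + d_-$, and let $T_1, \ldots, T_d$ be an orthonormal basis of $\mathcal{W}_+$ followed by one of $\mathcal{W}_-$. Write $X_i = M + \Sigma_1^{1/2} Z_i \Sigma_2^{1/2}$ and $y_i := \vc(Z_i)$, and define
\begin{align*}
    \xi_n := \frac{1}{\beta \sqrt{n}} \sum_{i=1}^n ( y_i^\top T_1 y_i, \ldots, y_i^\top T_d y_i )^\top \in \mathbb{R}^d.
\end{align*}
The two preceding sections combine to give the following.

\begin{theorem}\label{theo:limit}
    In the model \eqref{eq:model}, the matrix $V_n$ is defined with probability tending to one and, for any measurable choice of solution of \eqref{eq:mle},
    \begin{align*}
        n \| V_n - I_p \|_F^2 = \xi_n^\top \xi_n + o_P(1), \qquad \xi_n \rightsquigarrow \mathcal{N}_d \{ 0, \mathrm{diag}(w_+ I_{d_+}, w_- I_{d_-}) \}.
    \end{align*}
\end{theorem}

The limiting normal vector has independent coordinates, $d_+$ of variance $w_+$ and $d_-$ of variance $w_-$. Its squared length is therefore $w_+ \chi^2_{d_+} + w_- \chi^2_{d_-}$ with independent summands, and Theorem \ref{theo:main} follows by the continuous mapping theorem and Slutsky's theorem.

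\appendix

\section{Proofs of technical results}

\subsection{Proofs for Section \ref{sec:estimation}}

In this subsection we drop the index $n$ and write $S, S_1, S_2, K, V$. By the definition of $S$, all $A \in \mathbb{R}^{p_1 \times p_1}$ and $B \in \mathbb{R}^{p_2 \times p_2}$ satisfy
\begin{align}\label{eq:trace}
    \tr \{ (B \otimes A) S \} = \frac{1}{n} \sum_{i=1}^n \tr ( \tilde{X}_i^\top A \tilde{X}_i B^\top ).
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
    (i) Consider $f(A, B) := \tr \{ (B \otimes A) S \}$ on the closed set of positive definite pairs with $|A| = |B| = 1$. On this set $f(A, B) \geq \lambda_{\min}(S) \tr(A) \tr(B)$ and both traces are at least one. Hence the sublevel sets of $f$ are compact and $f$ has a minimizer $(A, B)$. By \eqref{eq:trace}, and since the gradient of $\ln |A|$ is $A^{-1}$, the Lagrange conditions read
    \begin{align*}
        \frac{1}{n p_2} \sum_{i=1}^n \tilde{X}_i B \tilde{X}_i^\top = \lambda A^{-1}, \qquad \frac{1}{n p_1} \sum_{i=1}^n \tilde{X}_i^\top A \tilde{X}_i = \mu B^{-1}.
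    \end{align*}
    Multiplying by $A$ and $B$, respectively, and taking traces gives $\lambda = \mu = f(A, B)/p > 0$. Thus $(\lambda A^{-1}, B^{-1})$ solves \eqref{eq:mle}.

    (ii) The correspondence follows by substitution into \eqref{eq:mle}. With $G := A_2 \otimes A_1$, the matrices $S$ and $K$ become $G S G^\top$ and $G K G^\top$, so the eigenvalues of $K S^{-1}$ do not change. The matrix $V$ is symmetric and similar to $K S^{-1} / |K S^{-1}|^{1/p}$, so these eigenvalues determine $\| V - I_p \|_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:linear}]
    Put $D := S - I_p$. Below, $\varepsilon = \| D \|_2$ is small, and both the required smallness and the constants in $O(\cdot)$ depend only on $p_1, p_2$. By \eqref{eq:mle} and \eqref{eq:trace}, for all $A$ and $B$,
    \begin{align}\label{eq:weak}
        \tr \{ (S_2^{-1} \otimes A) S \} = p_2 \tr(A S_1), \qquad \tr \{ (B \otimes S_1^{-1}) S \} = p_1 \tr(B S_2).
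    \end{align}

    We first show that $K$ is close to $I_p$. The eigenvalues of $S$ lie in $[1 - \varepsilon, 1 + \varepsilon]$, so every positive semidefinite $W$ satisfies
    \begin{align}\label{eq:sandwich}
        (1 - \varepsilon) \tr(W) \leq \tr(W S) \leq (1 + \varepsilon) \tr(W).
    \end{align}
    Replacing $(S_1, S_2)$ by $(c S_1, S_2 / c)$, $c > 0$, affects neither \eqref{eq:mle} nor $K$, so we may assume that $\tr(S_2^{-1}) = p_2$. Take $A = u u^\top$ and $B = v v^\top$ in \eqref{eq:weak}, for arbitrary unit vectors $u, v$, and apply \eqref{eq:sandwich} to the left-hand sides. This gives
    \begin{align*}
        1 - \varepsilon \leq u^\top S_1 u \leq 1 + \varepsilon, \qquad 1 - \varepsilon \leq \frac{v^\top S_2 v}{\tr(S_1^{-1}) / p_1} \leq 1 + \varepsilon.
    \end{align*}
    By the first bound, $S_1 = I_{p_1} + O(\varepsilon)$ and $\tr(S_1^{-1}) / p_1 = 1 + O(\varepsilon)$. The second then gives $S_2 = I_{p_2} + O(\varepsilon)$. Therefore
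    \begin{align*}
        K = I_p + H + O(\varepsilon^2), \qquad H := (S_2 - I_{p_2}) \otimes I_{p_1} + I_{p_2} \otimes (S_1 - I_{p_1}),
    \end{align*}
    where $H \in \mathcal{T}$ and $H = O(\varepsilon)$. In particular, $K^{-1} S - I_p = D - H + O(\varepsilon^2)$.

    Next, replace $A$ by $A S_1^{-1}$ and $B$ by $B S_2^{-1}$ in \eqref{eq:weak}. This yields $\tr(T K^{-1} S) = \tr(T)$ for all $T \in \mathcal{T}$. As $\mathcal{T}$ is closed under transposition, $K^{-1} S - I_p$ lies in $\mathcal{T}^\perp$ and is fixed by $\Pi$. Since $\Pi(H) = 0$, it follows that $D - H = \Pi(D) + O(\varepsilon^2)$. Using $S^{-1/2} = I_p - D/2 + O(\varepsilon^2)$, we obtain
    \begin{align*}
        S^{-1/2} K S^{-1/2} = I_p + H - D + O(\varepsilon^2) = I_p - \Pi(D) + O(\varepsilon^2).
    \end{align*}
    Finally, $\tr \{ \Pi(D) \} = 0$ because $I_p \in \mathcal{T}$. The determinant of the last display is thus $1 + O(\varepsilon^2)$, and the scaling in \eqref{eq:vn} changes only the remainder.
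\end{proof}

\subsection{Proofs for Section \ref{sec:moments}}

\begin{proof}[Proof of Lemma \ref{lem:spaces}]
    For $q = p_1, p_2$, choose an orthonormal basis of $\mathbb{R}^{q \times q}$ consisting of $I_q / \sqrt{q}$, of $(q + 2)(q - 1)/2$ traceless symmetric matrices, and of $q (q - 1)/2$ skew-symmetric matrices. The Kronecker products of these form an orthonormal basis of $\mathbb{R}^{p \times p}$. Those with a factor $I_q / \sqrt{q}$ span $\mathcal{T}$, which contains $I_p$. The $d_+$ products of two traceless symmetric factors span $\mathcal{W}_+$, and the $d_-$ products of two skew-symmetric factors span $\mathcal{W}_-$. Each remaining product has one factor of each kind, so it is skew-symmetric and orthogonal to every symmetric $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:moments}]
    The distribution of $Z$ is unchanged by permuting, or changing the signs of, its rows or columns. Sign changes show that the entries are centered and uncorrelated, and permutations show that they have a common variance $\beta = \E \| Z \|_F^2 / p > 0$.

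    Following the notation of \cite{virta2026}, put $m_2 := \E(z_{11}^2 z_{12}^2)$, $m_4 := \E(z_{11}^2 z_{22}^2)$ and $m_5 := \E(z_{11} z_{12} z_{21} z_{22})$. Rotating the first two rows by $\pi/4$ gives
    \begin{align*}
        4 m_2 = \E \{ (z_{11} + z_{21})^2 (z_{12} + z_{22})^2 \} = 2 m_2 + 2 m_4 + 4 m_5,
    \end{align*}
    since the terms of odd degree in the first row have mean zero. Hence $2 m_5 = m_2 - m_4$, and so $\beta^2 w_\pm = 2 (m_4 \pm m_5)$.

    Let $\Gamma(T) := \E \{ (y^\top T y) \, y y^\top \}$, a linear map on $\mathbb{R}^{p \times p}$. Write $J_{ik} := e_i e_k^\top$, where the $e_i$ are standard basis vectors, and $N_\pm := J_{12} \pm J_{21}$. These matrices have order $p_2$ to the left of $\otimes$ and order $p_1$ to the right. With $T_\pm := N_\pm \otimes N_\pm$, we have
    \begin{align*}
        y y^\top = \sum_{i, j, k, \ell} z_{ij} z_{k\ell} \, J_{j\ell} \otimes J_{ik}, \qquad y^\top T_\pm y = 2 (z_{11} z_{22} \pm z_{12} z_{21}).
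    \end{align*}
    The variable $y^\top T_\pm y$ changes sign with each of the first two rows and with each of the first two columns of $Z$. Its product with $z_{ij} z_{k\ell}$ therefore has mean zero unless $\{ i, k \} = \{ j, \ell \} = \{ 1, 2 \}$. The four remaining terms give
    \begin{align*}
        \Gamma(T_\pm) = 2 (m_4 \pm m_5) (J_{12} \otimes J_{12} + J_{21} \otimes J_{21}) + 2 (m_5 \pm m_4) (J_{12} \otimes J_{21} + J_{21} \otimes J_{12}) = \beta^2 w_\pm T_\pm.
    \end{align*}

    Now let $Q := O_2 \otimes O_1$ with $O_1, O_2$ orthogonal. Since $Q y$ is distributed as $y$, we have $\Gamma(Q T Q^\top) = Q \Gamma(T) Q^\top$. Hence every matrix
    \begin{align*}
        Q T_\pm Q^\top = (O_2 N_\pm O_2^\top) \otimes (O_1 N_\pm O_1^\top)
    \end{align*}
    is an eigenvector of $\Gamma$ with eigenvalue $\beta^2 w_\pm$, and it remains to see that these matrices span $\mathcal{W}_\pm$. The two factors range independently over all $u v^\top \pm v u^\top$ with $u, v$ orthonormal. For $i \neq k$, the choice $u = e_i$, $v = e_k$ gives $J_{ik} \pm J_{ki}$. With the plus sign, the choice $u = (e_i + e_k)/\sqrt{2}$, $v = (e_i - e_k)/\sqrt{2}$ also gives $J_{ii} - J_{kk}$. So the factors span the traceless symmetric matrices for the plus sign and the skew-symmetric matrices for the minus sign, as required.
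\end{proof}

\subsection{Proof for Section \ref{sec:test}}

\begin{proof}[Proof of Theorem \ref{theo:limit}]
    Replacing $X_i$ by $Z_i / \sqrt{\beta}$ affects neither the invertibility of $S_n$ nor, by Lemma \ref{lem:basic}(ii), the statistic. As $\xi_n$ and $w_\pm$ do not depend on the scale of $Z$, we may assume that $X_i = Z_i$ and $\beta = 1$. Then
    \begin{align*}
        D_n := S_n - I_p = \frac{1}{n} \sum_{i=1}^n (y_i y_i^\top - I_p) - \bar{y} \bar{y}^\top.
    \end{align*}
    By Theorem \ref{theo:moments}, the finite fourth moment and the central limit theorem, the first term is $O_P(n^{-1/2})$ and the second is $O_P(n^{-1})$. Hence, with probability tending to one, $S_n$ is positive definite, \eqref{eq:mle} has a solution by Lemma \ref{lem:basic}(i), and Theorem \ref{theo:linear} applies. Together with Lemma \ref{lem:spaces}, it gives
    \begin{align*}
        n \| V_n - I_p \|_F^2 = n \| \Pi(D_n) \|_F^2 + o_P(1) = \sum_{a=1}^d \langle T_a, \sqrt{n} D_n \rangle^2 + o_P(1) = \xi_n^\top \xi_n + o_P(1),
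    \end{align*}
    where the last step uses $\tr(T_a) = 0$ and $\sqrt{n} \, \bar{y} \bar{y}^\top = o_P(1)$. By Theorem \ref{theo:moments}, for $T_a \in \mathcal{W}_\pm$ and any $b$,
    \begin{align*}
        \E(y^\top T_a y) = \tr(T_a) = 0, \qquad \E \{ (y^\top T_a y)(y^\top T_b y) \} = \langle T_b, w_\pm T_a \rangle = w_\pm \delta_{ab}.
    \end{align*}
    The central limit theorem now gives the stated limit of $\xi_n$.
\end{proof}

\end{document}
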